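\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\def\C{\mathbb{C}}

\begin{document}

\title{Three revolutions around a dartboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Jaye and Nazarov: for the kernel $\bar z/z^2$, a purely unrectifiable $1$-dimensional measure can have a potential that is bounded off the support, while principal values exist almost nowhere. The measure is explicit, and the bound comes from summing one pointwise inequality between consecutive approximations.
\end{abstract}

\maketitle

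\section{Introduction}

Write $B(z,r)$ for the closed disc with centre $z\in\C$ and radius $r$. Following \cite{JN}, we call a finite Borel measure $\mu$ on $\C$ \emph{$1$-dimensional} when its closed support has finite $\mathcal H^1$-measure and $\sup_{z,r}\mu(B(z,r))/r<\infty$. We call it \emph{purely unrectifiable} when its support meets every rectifiable curve in an $\mathcal H^1$-null set. Given a kernel $K$, put
$$T_\mu(1)(z)=\int K(z-\xi)\,d\mu(\xi),\qquad z\notin\supp(\mu).$$

How much geometry does a bound on $T_\mu(1)$ impose on a $1$-dimensional measure? The answer depends on the kernel. For $1/z$ such a bound forces rectifiability, by the theorem of David and L\'eger \cite{Leg}. Chousionis, Mateu, Prat and Tolsa \cite{CMPT} reached the same conclusion for $(\Re z)^k/|z|^{k+1}$ with $k$ odd. In the opposite direction, Huovinen \cite{Huo} found a purely unrectifiable set on which the operator with kernel $(\Re z)(\Im z)^2/|z|^4$ is $L^2$-bounded. Jaye and Nazarov \cite{JN} then gave a counterexample for
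$$K(z)=\frac{\bar z}{z^2},$$
which is the only kernel considered below. Our aim is a simpler proof of their result.

\begin{thm}[Jaye and Nazarov]\label{main}
For some purely unrectifiable $1$-dimensional probability measure $\mu$, the function $T_\mu(1)$ is bounded on $\C\setminus\supp(\mu)$. Moreover, for $\mu$-almost every $z$, the integrals $\int_{|z-\xi|>\eps}K(z-\xi)\,d\mu(\xi)$ have no limit as $\eps\to0$.
\end{thm}

The proof in \cite{JN} rests on the discovery that the potential of area measure on a disc vanishes on that disc. Each disc is approximately tiled by squares, and the mass of each square is concentrated on a much smaller disc. To estimate the potential at $z$, the measure is split into shells about the point of the support closest to $z$, and each shell is compared with a disc. One must then control the mismatch between the squares and the disc, the squares close to $z$, and the distance from $z$ to the disc. Mateu and Prat \cite{MP} and Jaye and Vempati \cite{JV} follow the same scheme for other kernels in $\mathbb R^d$.

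We keep the vanishing property and the idea of concentrating mass, and make two changes. First, we cut each disc \emph{exactly} into cells of equal area, in the pattern of a dartboard. Second, we compare the potentials $U_{n-1}$ and $U_n$ of consecutive approximations to $\mu$, which live on sets $E_{n-1}\supset E_n$. At every point of the plane,
$$|U_n-U_{n-1}|\le Cn^24^{-n}+2\chi_{E_{n-1}\setminus E_n}.$$
The sets $E_{n-1}\setminus E_n$ are disjoint, so summing over $n$ gives the bound. No closest point or stopping scale is chosen, and none of the three errors above needs an estimate of its own.

For the principal values we use the strategy of \cite{JN}, but a sign condition replaces the comparison of singular integrals made there. The arguments for linear growth and unrectifiability are close to the original ones. No result from the cited papers is assumed.

\section{Notation}

\begin{itemize}
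\item Area measure $m_2$ is scaled so that $m_2(B(z,r))=r^2$.
\item The Hausdorff measure $\mathcal H^1$ is computed from sums of radii of covering discs.
\item The letter $C$ stands for an absolute constant, which may vary from line to line.
\item The indicator function of a set $A$ is $\chi_A$.
\end{itemize}

\section{Two properties of the kernel}

The vanishing statement in our first lemma is \cite[Lemma 3.1]{JN}. We prove it in polar coordinates centred at the point of evaluation. This device is used for even kernels in \cite[Lemma 2.1]{JV}, where it is credited to Mateu, Orobitg and Verdera.

\begin{lem}\label{disc}
If $B$ is a closed disc of radius $r$, then the function
$$z\mapsto\frac1r\int_BK(z-\xi)\,dm_2(\xi)$$
vanishes on $B$ and has modulus at most $2$ everywhere.
\end{lem}

\begin{proof}
Take $B=B(0,r)$, and write $\xi=z-te^{i\theta}$ with $t\in\mathbb R$ and $0\le\theta<\pi$. Then $K(z-\xi)=e^{-3i\theta}/t$ and $dm_2=|t|\,dt\,d\theta/\pi$, so
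$$\int_BK(z-\xi)\,dm_2(\xi)=\frac1\pi\int_0^\pi e^{-3i\theta}\int_{I_\theta}\sgn t\,dt\,d\theta,$$
where $I_\theta=\{t:|z-te^{i\theta}|\le r\}$. This is an interval of length at most $2r$, which gives the bound. If $z\in B$, then $0\in I_\theta$, and the inner integral is the sum of the endpoints of $I_\theta$. These are the roots of
$$t^2-(ze^{-i\theta}+\bar ze^{i\theta})t+|z|^2-r^2.$$
Hence the whole integral is $\frac1\pi\int_0^\pi(ze^{-4i\theta}+\bar ze^{-2i\theta})\,d\theta=0$.
\end{proof}

We also need a smoothness estimate that holds for all nonzero $u$ and $v$:
\begin{equation}\label{smooth}
|K(u)-K(v)|=\frac{1}{|u||v|}\Bigl|\bar u-\bar v-\Bigl(\frac{\bar u}{u}+\frac{\bar v}{v}\Bigr)(u-v)\Bigr|\le\frac{3|u-v|}{|u||v|}.
\end{equation}

\section{Cutting a disc into cells}

The following elementary partition, for which we claim no novelty, is a picture of the identity $1+3+\dots+(2p-1)=p^2$.

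\begin{lem}\label{dart}
Let $\ell>0$ and let $p$ be a positive even integer. A closed disc of radius $p\ell$ can be partitioned into $p^2$ Borel sets, called cells, such that each cell $Q$ satisfies $m_2(Q)=\ell^2$ and $\diam Q\le5\ell$, and contains an open disc of radius $\ell/2$. Only a quarter of the cells meet the open concentric disc of radius $p\ell/2$.
\end{lem}

\begin{proof}
Divide the disc into $p$ concentric rings of width $\ell$, the first being a disc. The $k$-th ring has measure $(2k-1)\ell^2$. Cut it along radii into $2k-1$ equal sectors, and assign each boundary point to one adjacent sector. These are the cells. The inner $p/2$ rings account for $p^2/4$ of them.

The middle circle of the $k$-th ring has radius $(k-\frac12)\ell$, so it crosses each cell of that ring in an arc of length $\pi\ell$. Every point of the cell is within $\ell/2$ of this arc, whence $\diam Q\le(\pi+1)\ell$. The open disc of radius $\ell/2$ about the midpoint of the arc lies in the ring. For $k\ge2$ it subtends the angle $2\arcsin\frac1{2k-1}\le\frac{2\pi}{2k-1}$ at the centre of the ring, so it lies in the cell. For $k=1$ the cell is the whole ring.
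\end{proof}

\section{The Cantor set $E$}

Put $r_n=4^{-n(n+1)}$ and $\ell_n=4^{-n^2}$, so that
\begin{equation}\label{scales}
\frac{r_n}{\ell_n}=\frac{\ell_n}{r_{n-1}}=4^{-n}\quad\text{and}\quad\ell_n^2=r_{n-1}r_n\qquad(n\ge1).
\end{equation}

Generation $0$ consists of the disc $B(0,1)$. Suppose that generation $n-1$ consists of $1/r_{n-1}$ disjoint closed discs of radius $r_{n-1}$. Partition each of them by Lemma \ref{dart}, with $\ell=\ell_n$ and $p=4^n$. This produces $1/r_n$ disjoint \emph{cells of generation $n$}. In each such cell $Q$, fix an open disc of radius $\ell_n/2$, and let $B_Q$ be the concentric closed disc of radius $r_n$. The $B_Q$ are the \emph{discs of generation $n$}. Since $r_n\le\ell_n/4$,
\begin{equation}\label{sep}
\dist(B_Q,\C\setminus Q)\ge\ell_n/4.
\end{equation}
In particular, distinct discs of generation $n$ are at least $\ell_n/4$ apart.

Let $E_n$ be the union of the discs of generation $n$, and set $E=\bigcap_nE_n$. The compact sets $E_n$ decrease, and the cells of generation $n$ partition $E_{n-1}$. The radii in any one generation sum to $1$, so $\mathcal H^1(E)\le1$.

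\section{The limit measure}

Consider the probability measures $\mu_n=r_n^{-1}\chi_{E_n}m_2$, and let $\mu$ be the weak limit of a subsequence. A disc $B$ of generation $n$ contains $r_n/r_k$ discs of generation $k\ge n$, so $\mu_k(B)=r_n$. As $B$ is both open and closed in $E_n$, it follows that $\mu(B)=r_n$. Thus $\supp(\mu)=E$. Together with (\ref{scales}), this also shows that
\begin{equation}\label{mass}
\mu(Q)=\mu_n(B_Q)=\mu_{n-1}(Q)=r_n
\end{equation}
for every cell $Q$ of generation $n$.

To check linear growth, let $0<t<1$ and choose $n$ with $r_n\le t<r_{n-1}$. The cells of generation $n$ that meet $B(z,t)$ cover $E\cap B(z,t)$ and lie in $B(z,t+5\ell_n)$. By (\ref{mass}) and (\ref{scales}),
$$\mu(B(z,t))\le\mu_{n-1}(B(z,t+5\ell_n))\le\frac{2t^2+50\ell_n^2}{r_{n-1}}\le2t+50r_n\le52t.$$
The same bound is trivial for $t\ge1$. Hence $\mu$ is $1$-dimensional.

\section{The bound for $T_\mu(1)$}

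Define $U_n(z)=\int K(z-\xi)\,d\mu_n(\xi)$. The integral converges absolutely for every $z\in\C$, because $\mu_n$ has a bounded density.

\begin{prop}\label{step}
For every $n\ge1$ and $z\in\C$,
$$|U_n(z)-U_{n-1}(z)|\le Cn^24^{-n}+2\chi_{E_{n-1}\setminus E_n}(z).$$
\end{prop}

Let us first deduce the bound in Theorem \ref{main}. Lemma \ref{disc} gives $|U_0|\le2$, and a point belongs to at most one of the sets $E_{n-1}\setminus E_n$. Therefore
$$|U_n(z)|\le4+C\sum_{k\ge1}k^24^{-k}\qquad\text{for all }n\text{ and }z.$$
If $z\notin E$, then $z\notin E_N$ for some $N$. The function $K(z-\cdot)$ is continuous on the compact set $E_N$, which carries every $\mu_n$ with $n\ge N$. So $U_n(z)\to T_\mu(1)(z)$ along our subsequence, and $T_\mu(1)$ obeys the same bound.

\begin{proof}[Proof of Proposition \ref{step}]
We have $U_n(z)-U_{n-1}(z)=\sum_Q\Delta_Q$, where $Q$ runs over the cells of generation $n$ and
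$$\Delta_Q=\int_{B_Q}K(z-\eta)\,d\mu_n(\eta)-\int_QK(z-\xi)\,d\mu_{n-1}(\xi).$$
We shall estimate every term by means of the function
$$g(\xi)=\frac{\ell_n}{|z-\xi|\,(\ell_n+|z-\xi|)}.$$

Suppose that $z\notin Q$, and take $\xi\in Q$ and $\eta\in B_Q$. Then $|\xi-\eta|\le5\ell_n$, while $|z-\eta|\ge\ell_n/4$ by (\ref{sep}). Hence
$$\ell_n+|z-\xi|\le6\ell_n+|z-\eta|\le25|z-\eta|,$$
and (\ref{smooth}) gives $|K(z-\eta)-K(z-\xi)|\le Cg(\xi)$. By (\ref{mass}),
$$|\Delta_Q|=\Bigl|\frac1{r_n}\int_Q\int_{B_Q}[K(z-\eta)-K(z-\xi)]\,d\mu_n(\eta)\,d\mu_{n-1}(\xi)\Bigr|\le C\int_Qg\,d\mu_{n-1}.$$

At most one cell $Q$ contains $z$. On that cell $|K(z-\xi)|\le6g(\xi)$, since $|z-\xi|\le5\ell_n$. By Lemma \ref{disc}, the first integral in $\Delta_Q$ is zero if $z\in B_Q$. Otherwise it has modulus at most $2$, and $z\in Q\setminus B_Q\subset E_{n-1}\setminus E_n$.

Adding over all cells, we obtain
$$|U_n(z)-U_{n-1}(z)|\le C\int g\,d\mu_{n-1}+2\chi_{E_{n-1}\setminus E_n}(z).$$
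Finally, $g\le\ell_n$ outside $B(z,1)$, and $\mu_{n-1}\le m_2/r_{n-1}$. So
$$\int g\,d\mu_{n-1}\le\ell_n+\frac{2\ell_n}{r_{n-1}}\int_0^1\frac{dt}{\ell_n+t}=4^{-n^2}+2\cdot4^{-n}\log\bigl(1+4^{n^2}\bigr)\le Cn^24^{-n}.\qedhere$$
\end{proof}

\section{Principal values exist almost nowhere}

Seen from a point well away from the centre of a disc, the far end of the disc lies in a narrow angle, where the kernel has no cancellation. The next lemma makes this precise.

\begin{lem}\label{far}
Let $B=B(a,r_n)$ be a disc of generation $n\ge3$, and let $z\in B$ satisfy $\rho:=|z-a|\ge r_n/2$. Then
$$\Bigl|\int_{\rho+0.95r_n<|z-\xi|\le2r_n}K(z-\xi)\,d\mu(\xi)\Bigr|\ge10^{-5}.$$
\end{lem}

By the Cauchy criterion, the principal value fails to exist at each $z\in E$ that meets the hypothesis of the lemma for infinitely many $n$. Every other point of $E$ lies in one of the sets
$$F_N=\{z\in E:|z-a_n(z)|<r_n/2\text{ for all }n\ge N\},$$
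where $a_n(z)$ is the centre of the disc of generation $n$ containing $z$. By the last assertion of Lemma \ref{dart}, $F_N$ meets at most a quarter of the cells of any disc of generation $n\ge N$. It therefore meets at most $4^{-k}/r_{N+k}$ discs of generation $N+k$. Thus $\mu(F_N)\le4^{-k}$ for every $k$, and $\mu(F_N)=0$. The second assertion of Theorem \ref{main} is now reduced to the lemma.

\begin{proof}[Proof of Lemma \ref{far}]
Write $r=r_n$. A rotation multiplies $K$ by a unimodular constant, so we may choose coordinates in which $a=0$ and $z=\rho$. The disc $B(z,2r)$ contains $B$, and it misses the other discs of generation $n$ because $\ell_n/4>2r$. The integral is therefore taken over
$$S=\{\xi\in B:|z-\xi|>\rho+0.95r\}.$$
For $\xi\in S$ write $z-\xi=te^{i\theta}$ with $t>0$. Then
$$r^2\ge|\xi|^2=(t-\rho)^2+2\rho t(1-\cos\theta)\ge0.9r^2+r^2(1-\cos\theta),$$
so $\cos\theta\ge0.9$. It follows that $\cos3\theta=\cos\theta\,(4\cos^2\theta-3)\ge1/5$. Since $t\le2r$,
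$$\Re K(z-\xi)=\frac{\cos3\theta}{t}\ge\frac1{10r}\qquad\text{on }S.$$

It remains to show that $\mu(S)\ge10^{-4}r$. Consider the cells of generation $n+1$ that meet the disc $D=B(-0.99r,\,0.01r)\subset B$. They lie in $B$ and have diameter at most $5\ell_{n+1}<0.02r$. Their points thus satisfy $\Re\xi<-0.96r$, and so belong to $S$. These cells cover $D$, and (\ref{mass}) yields $\mu(S)\ge\mu_n(D)=10^{-4}r$.
\end{proof}

\section{Pure unrectifiability}

Let $\Gamma$ be a curve of finite length $L$. The discs of generation $n$ are at least $\ell_n/4$ apart, so $\Gamma$ visits at most $1+4L/\ell_n$ of them. The visited discs cover $E\cap\Gamma$, and their radii add up to at most
$$r_n+\frac{4Lr_n}{\ell_n}=r_n+4^{1-n}L.$$
Letting $n\to\infty$ gives $\mathcal H^1(E\cap\Gamma)=0$. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{CMPT}

\bibitem[CMPT]{CMPT} V. Chousionis, J. Mateu, L. Prat and X. Tolsa, \emph{Calder\'on--Zygmund kernels and rectifiability in the plane}, Adv. Math. \textbf{231} (2012), 535--568.

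\bibitem[Huo]{Huo} P. Huovinen, \emph{A nicely behaved singular integral on a purely unrectifiable set}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3345--3351.

\bibitem[JN]{JN} B. Jaye and F. Nazarov, \emph{Three revolutions in the kernel are worse than one}, arXiv:1307.3678.

\bibitem[JV]{JV} B. Jaye and M. N. Vempati, \emph{Even singular integral operators that are well behaved on a purely unrectifiable set}, arXiv:2210.09522.

\bibitem[Leg]{Leg} J.-C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. (2) \textbf{149} (1999), 831--869.

\bibitem[MP]{MP} J. Mateu and L. Prat, \emph{$L^2$-bounded singular integrals on a purely unrectifiable set in $\mathbb R^d$}, arXiv:1912.11257.

\end{thebibliography}

\end{document}
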